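\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\hd}[1]{\bigskip\noindent\textbf{#1}}
\newcommand{\pf}{\smallskip\noindent\textbf{Proof. }}

\begin{document}

\title{Non--smoothable algebraic cycles beyond Kleiman's range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borel and Haefliger asked whether every algebraic cohomology class on a smooth projective variety is an integral combination of classes of smooth subvarieties. For every odd $c\geq 3$ we construct a counterexample of codimension $c$ on a variety of dimension $2c+2$. For $c=3$ we give a second one, a Schubert class on a Fano eightfold contained in a Grassmannian of type $F_4$.

Together with an argument on Jacobians and a theorem of Benoist, this answers the question in the negative for every codimension $c\geq 2$ and every dimension $d\geq c+2$.

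\begin{description}
\item 2020 Mathematics Subject Classification: 14C25; 14M15; 55S10.
\end{description}
\end{abstract}

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $c+d$. A class in $H^{2c}(X;\Z)$ is called \textsl{algebraic} if it is an integral combination of classes of $d$--dimensional closed subvarieties. It is called \textsl{smoothable} if these subvarieties can be chosen smooth. The following question goes back to Borel and Haefliger [BH, 5.17].

\begin{quote}
\textbf{Problem.} \textsl{For which pairs $(c,d)$ is every algebraic class in $H^{2c}(X;\Z)$ smoothable, for all $X$ of dimension $c+d$?}
\end{quote}

The answer is yes for divisors. Kleiman [Kl, Theorem 5.8] proved that $(c-1)!$ times an algebraic class is smoothable whenever $d\leq c+1$; we call this \textsl{Kleiman's range}. The principal results on the Problem are listed below, where $\alpha(m)$ is the number of ones in the binary expansion of $m$.

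\begin{center}
\begin{tabular}{|l|l|l|}
\hline
$(c,d)$ & answer & due to \\ \hline
$d<c$, $d\leq 3$ & yes & Hironaka [Hi] \\ \hline
$c=2$, $d\leq 3$ & yes & Kleiman [Kl] \\ \hline
$d<c$ & yes & Koll\'ar, Voisin [KV] \\ \hline
$c=2$, $d\geq 7$ & no & Hartshorne, Rees, Thomas [HRT] \\ \hline
$c=2$, $d\geq 5$ & no & Debarre [D] \\ \hline
$\alpha(c+1)\geq 3$, $d\geq c$ & no & Benoist [B$_1$] \\ \hline
$\alpha(c+\alpha(c))>\alpha(c)$, $d\geq 3c-2$ & no & Benoist, Debarre [BD] \\ \hline
$c=4$, $d\geq 8$ & no & Benoist, Debarre [BD] \\ \hline
\end{tabular}
\end{center}

The results in the last three rows come from congruences among Chern numbers, and their strength depends on the binary digits of $c$. In the codimensions $c=3,7,11,15$, for instance, the table contains no counterexample for any $d$. (It is noted in [BD] that the method of [HRT] should provide some for $d\gg c$.)

We use an obstruction which requires only that $c$ be odd. Suppose that $\dim X=2c+2$ and that the Betti number $b_{2c}(X)$ is $1$. Our argument consists in

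\begin{quote}
a) comparing the signs in the Hodge--Riemann relations on $X$ and on a smooth subvariety $Z$ of codimension $c$, which forces $b_2(Z)=1$ and so constrains the Steenrod square $\Sq^2[Z]$;

b) finding singular cycles that violate this constraint.
\end{quote}

\noindent We carry out b) in two ways, by the Gysin sequence of a sphere bundle and by Schubert calculus.

\hd{Theorem 1.} \textsl{Let $c\geq 3$ be odd. There are a smooth projective variety $X$ of dimension $2c+2$ and an algebraic class of order $2$ in $H^{2c}(X;\Z)$ which is not smoothable. The variety $X$ is the quotient of a complete intersection by a free action of $(\Z/2)^3$.}

\bigskip

Let $Y=F_4/C_3\cdot S^1\subset\PP^{51}$ be the Grassmannian of the group $F_4$ associated with the first fundamental weight. It is a Fano variety of dimension $15$ and index $8$. Write $y_1$ for its hyperplane class and $y_3$ for its unique Schubert class of codimension $3$.

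\hd{Theorem 2.} \textsl{Let $X$ be the Fano eightfold cut out on $Y$ by seven general hyperplanes. Then $H^6(X;\Z)\cong\Z$ is generated by the algebraic class $y_3|_X$, and $k\,y_3|_X$ is smoothable if and only if $k$ is even.}

\bigskip

The even codimensions not covered by [B$_1$] are the powers of $2$. For these we refine the argument of [BD], and so settle the Problem everywhere outside Kleiman's range.

\hd{Theorem 3.} \textsl{For all $c\geq 2$ and $d\geq c+2$ there is a smooth projective variety $X$ of dimension $c+d$ with an algebraic class in $H^{2c}(X;\Z)$ which is not smoothable. In particular, the Chow group $CH_d(X)$ is not generated by smooth subvarieties.}

\bigskip

We prove nothing on the two diagonals $d=c$ and $d=c+1$. By Theorem 3 and [KV], the answer is now known for every other pair.

In \S 2 we collect the standard facts that we use, and in \S 3 we establish the obstruction. The Steenrod squares of two singular cycles are computed in \S 4, and Jacobians are treated in \S 5. Theorems 1--3 are proved in \S 6. The relation to earlier work and the remaining cases are discussed in \S 7.

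\section{Elements of the topology of projective varieties}

Varieties are complex, and cohomology has integer coefficients unless others are indicated. A Steenrod square of an integral class means the square of its reduction mod $2$, and $\equiv$ denotes equality after reduction mod $2$.

\hd{2.1. The Lefschetz theorem.} A map is \textsl{$n$--connected} if it is bijective on $\pi_i$ for $i<n$ and surjective on $\pi_n$. By the Lefschetz theorem, the inclusion of a smooth $n$--dimensional complete intersection in a projective space is $n$--connected. So is the inclusion of a general $n$--dimensional linear section of a smooth projective variety.

\hd{Lemma 1.} \textsl{Let $g:X\to B$ be $n$--connected. With any coefficients, $g^*$ is bijective in degrees $<n$ and injective in degree $n$. The cokernel of $g^*:H^n(B)\to H^n(X)$ is torsion free.}

\pf We may take $g$ to be an inclusion. Then $H_i(B,X)=0$ for $i\leq n$, which gives the first assertion. The cokernel in question embeds in the torsion free group $H^{n+1}(B,X)=\mathrm{Hom}(H_{n+1}(B,X),\Z)$. $\square$

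\hd{2.2. The Wu formula.} Let $f:Z\to X$ be a map of closed oriented manifolds whose stable normal bundle $\nu=f^*TX-TZ$ has a complex structure, and let $f_*$ be the Gysin homomorphism. Then ([AH$_1$])
\begin{equation}
\Sq^{2j}f_*(1)\equiv f_*c_j(\nu). \tag{2.1}
\end{equation}
If $f$ is the inclusion of a smooth subvariety of codimension $c$, one has also the self--intersection formula
\begin{equation}
f^*f_*\lambda=\lambda\cdot c_c(\nu)=\lambda\cdot f^*[Z],\qquad \lambda\in H^*(Z). \tag{2.2}
\end{equation}

\hd{2.3. The Hodge--Riemann relations.} Let $M$ be a smooth connected projective variety of dimension $m$ with an ample class $h$, and let $2k\leq m$. A class $\lambda\in H^{2k}(M;\C)$ is \textsl{primitive} if $\lambda h^{m-2k+1}=0$. For a nonzero primitive class of Hodge type $(p,q)$, $p+q=2k$, one has ([V, Theorem 6.32])
\begin{equation}
(-1)^q\int_M\lambda\,\overline{\lambda}\,h^{m-2k}>0. \tag{2.3}
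\end{equation}

\hd{2.4. Raising the dimension.} The next result reduces Theorem 3 to the case $d=c+2$.

\hd{Lemma 2.} \textsl{If $z\in H^{2c}(X)$ is not smoothable, neither is its pull--back to $X\times\PP^r$.}

\pf Suppose that the pull--back equals $\sum n_j[Z_j]$ with all $Z_j$ smooth. A general point $p\in\PP^r$ is a regular value of each projection $Z_j\to\PP^r$, so $X\times\{p\}$ is transversal to each $Z_j$. Restriction to $X\times\{p\}$ shows that $z$ is smoothable. $\square$

\section{Smooth subvarieties of odd codimension}

Throughout this section $X$ is a smooth connected projective variety with an ample class $h$, and
\begin{equation}
c\ \text{is odd},\qquad \dim X=n=2c+2,\qquad b_{2c}(X)=1. \tag{3.1}
\end{equation}
No assumption is made on the middle cohomology of $X$.

\hd{3.1. A theorem of Barth type.} The following argument is related to Hartshorne's proof of Barth's theorem [Ha] and to the method of Arrondo and Caravantes [AC].

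\hd{Lemma 3.} \textsl{Every smooth connected closed subvariety $Z\subset X$ of codimension $c$ has $b_2(Z)=1$.}

\pf Let $i:Z\to X$ be the inclusion. By (3.1), $[Z]=mh^c$ in rational cohomology for some rational number $m>0$.

Assume that $b_2(Z)>1$. Since $\dim Z=c+2$, there is a nonzero class $\lambda\in H^{p,q}(Z)$, $p+q=2$, with $\lambda h^{c+1}=0$. Put $v=i_*\lambda\in H^{p+c,q+c}(X)$. Then
\[
\int_X vh\cdot h^c=\int_Z\lambda h^{c+1}=0 .
\]
As $h^c$ spans $H^{2c}(X;\C)$, Poincar\'e duality gives $vh=0$. Thus $v$ is a primitive class of degree $n$, possibly zero. Applying (2.3) on $X$ and on $Z$ we get
\begin{equation}
(-1)^{q+c}\int_X v\overline v\geq 0,\qquad (-1)^q\int_Z\lambda\overline\lambda h^c>0. \tag{3.2}
\end{equation}
But the projection formula and (2.2) give
\[
\int_X v\overline v=\int_Z (i^*i_*\lambda)\,\overline\lambda=m\int_Z\lambda\overline\lambda h^c .
\]
This contradicts (3.2), because $c$ is odd. $\square$

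\hd{Example 1.} The parity of $c$ matters. For even $c$, a symplectic form on $\C^{c+2}$ and one on $\C^2$ define a smooth quadric of dimension $2c+2$ in $\PP(\C^2\otimes\C^{c+2})$. It has $b_{2c}=1$ and contains $\PP^1\times\PP^{c+1}$ in codimension $c$. $\square$

\hd{3.2. The obstruction.} Suppose in addition that we are given an $n$--connected map $g:X\to B$, and that $h$ is the pull--back of a class in $H^2(B)$, also written $h$. We say that a class $\mu$ is \textsl{proportional to} $h^j$ if $k\mu=lh^j$ for some integers $k>0$ and $l$. Such classes form a subgroup.

\hd{Lemma 4.} \textsl{Let $\zeta\in H^{2c}(B)$. If $g^*\zeta$ is smoothable, then $\Sq^2\zeta\equiv\mu$ for an integral class $\mu\in H^{n}(B)$ proportional to $h^{c+1}$.}

\pf By Lemma 1, $g^*$ is bijective in degree $2c$. Since the assertion is additive in $\zeta$, we may assume that $g^*\zeta=[Z]$ for a smooth connected subvariety $i:Z\to X$ with normal bundle $\nu$.

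By Lemma 3, $c_1(\nu)$ is proportional to $i^*h$. By (3.1), $[Z]$ is proportional to $h^c$. Hence $w=i_*c_1(\nu)$ satisfies $kw=lh^{c+1}$ for some $k>0$ and $l$. In particular $kw$ lies in the image of $g^*$. Lemma 1 now shows that $w=g^*\mu$ for some $\mu\in H^n(B)$, and that $k\mu=lh^{c+1}$.

By (2.1) we have $g^*\Sq^2\zeta\equiv g^*\mu$. As $g^*$ is injective on $H^n(B;\F_2)$, it follows that $\Sq^2\zeta\equiv\mu$. $\square$

\section{Steenrod squares of two singular cycles}

\noindent\textbf{4.1. A scroll in a quadric.} Let $c\geq 2$ and $n=2c+2$. Let $V_0$ be the space of quadruples $(u,v,s,t)$, where $u,v$ are $2\times2$ matrices and $s,t\in\C^{c-2}$. The quadratic form
\[
q=\det u+\det v+s_1t_1+\cdots+s_{c-2}t_{c-2}
\]
defines a smooth quadric $Q\subset\PP(V_0)$ of dimension $n$, with hyperplane class $h$. Here and below $\PP$ denotes the space of lines. For each line $\ell\subset\C^2$ the subspace
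\[
\Lambda_\ell=\{(u,v,0,t)\mid \mathrm{im}\,u\subset\ell,\ \mathrm{im}\,v\subset\ell\}
\]
is isotropic of the maximal dimension $c+2$. These subspaces form the vector bundle $\mathcal E=\mathcal O(-1)^{4}\oplus\mathcal O^{c-2}$ on $\PP^1$. Put $R=\PP(\mathcal E)$ and let $f:R\to Q$ be the natural map. It is birational onto its image, which has codimension $c$ in $Q$. For $c\geq3$ the image is a cone over $\PP^1\times\PP^3$.

Let $\phi\in H^2(R)$ be the class of a fibre of $R\to\PP^1$, and write $h$ also for $f^*h$. From $c_1(\mathcal E)=-4\phi$ one finds
\[
\int_R h^{c+2}=4,\qquad c_1(R)=(c+2)h-2\phi .
\]
Moreover $H^{2c}(Q)=\Z h^c$, $\int_Qh^n=2$ and $c_1(Q)=nh$. Therefore, with $\nu=f^*TQ-TR$,
\begin{equation}
f_*(1)=2h^c,\qquad f_*c_1(\nu)=f_*(ch+2\phi)=2c\,h^{c+1}+2[\PP(\Lambda_\ell)]. \tag{4.1}
\end{equation}

We let $\Gamma=(\Z/2)^3$ act linearly on $V_0$ as follows. The first two generators fix $s,t$ and conjugate both $u$ and $v$ by
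\[
\begin{pmatrix}1&0\\0&-1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&1\\1&0\end{pmatrix}
\]
respectively. The third sends $(u,v,s,t)$ to $(u,-v,-s,-t)$. This action preserves $q$ and permutes the $\Lambda_\ell$. So $\Gamma$ acts on $R$, and $f$ is equivariant.

\hd{4.2. The Gysin sequence of an invariant sphere.} For a $\Gamma$--space $M$ let $M_\Gamma=E\Gamma\times_\Gamma M$ be the Borel construction. We regard $M$ as a fibre of $M_\Gamma\to B\Gamma$.

The eigenspaces of $\Gamma$ in $V_0$ are mutually orthogonal. The trivial character occurs exactly once, on the scalar matrices $u$. Hence there are coordinates $x_0,\ldots,x_{n+1}$ on $V_0$ with
\[
q=x_0^2-x_1^2-\cdots-x_{n+1}^2 ,
\]
in which $\Gamma$ fixes $x_0$ and acts on each $x_j$, $j\geq1$, by a \textsl{nontrivial} character $\chi_j:\Gamma\to\{\pm1\}$. The points of $Q$ with real coordinates form a $\Gamma$--invariant sphere
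\[
S=\{[1:x_1:\cdots:x_{n+1}]\mid x_j\in\mathbb R,\ \textstyle\sum x_j^2=1\}
\]
of dimension $n$. Orient $S$. For a class $\xi$ in $H^n(Q)$ or in $H^n(Q_\Gamma)$ let $e(\xi)\in\Z$ be the value of $\xi$ on $S$.

\hd{Lemma 5.} \textsl{One has $e(h^{c+1})=0$ and $e([\PP(\Lambda_\ell)])=\pm1$. The integer $e(\xi)$ is even for every $\xi\in H^n(Q_\Gamma)$.}

\pf The first equality holds because $H^2(S)=0$. The two families of maximal linear spaces in $Q$ are represented by
\[
x_0=x_1,\quad x_2=\pm\sqrt{-1}\,x_3,\quad x_4=\sqrt{-1}\,x_5,\ \ldots,\ x_n=\sqrt{-1}\,x_{n+1}.
\]
Either space meets $S$ only at $[1:1:0:\cdots:0]$. Near this point the functions $x_j/x_0$, $j\geq 2$, are coordinates on $Q$ in which $S$ is the real subspace. The intersection is thus transversal, which gives the second equality.

The space $S_\Gamma$ is the sphere bundle of the sum of the real line bundles on $B\Gamma$ defined by the $\chi_j$. Its mod $2$ Gysin sequence contains
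\[
H^n(S_\Gamma;\F_2)\longrightarrow H^0(B\Gamma;\F_2)\xrightarrow{\ \chi_1\cdots\chi_{n+1}\ }H^{n+1}(B\Gamma;\F_2),
\]
where the first map is evaluation on the fibre $S$, and where the $\chi_j$ are viewed in $H^1(B\Gamma;\F_2)$. Since $H^*(B\Gamma;\F_2)$ is a polynomial ring and no $\chi_j$ is zero, the second map is injective. So the first map vanishes, and $e$ is even on $H^n(Q_\Gamma)$. $\square$

\bigskip

Put $B=B\Gamma\times\C\PP^\infty$, so that $H^*(B)=H^*(B\Gamma)[h]$. The projection $Q_\Gamma\to B\Gamma$ and the equivariant line bundle $\mathcal O(1)$ define a map $g_Q:Q_\Gamma\to B$ over $B\Gamma$. On the fibres it is the $n$--connected map $Q\to\C\PP^\infty$, so $g_Q$ is $n$--connected. Let $f_\Gamma:R_\Gamma\to Q_\Gamma$ be induced by $f$. By Lemma 1 there is a unique class $\zeta$ with
\begin{equation}
\zeta\in H^{2c}(B),\qquad g_Q^*\zeta=f_{\Gamma*}(1). \tag{4.2}
\end{equation}
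To define $f_{\Gamma*}$, and to apply (2.1) to it, one replaces $E\Gamma$ by a product of three spheres of large odd dimension with the antipodal actions. Then $R_\Gamma$ and $Q_\Gamma$ become closed oriented manifolds, and their cohomology is unchanged in the degrees that concern us.

\hd{Lemma 6.} \textsl{The class $\Sq^2\zeta\in H^n(B;\F_2)$ is not the reduction of an integral class.}

\pf Let $w=f_{\Gamma*}c_1(\nu)\in H^n(Q_\Gamma)$, where $c_1$ is now the equivariant Chern class. Its restriction to $Q$ is given by (4.1). Hence $e(w)=\pm2$ by Lemma 5.

Suppose that $\Sq^2\zeta\equiv\mu$ with $\mu\in H^n(B)$. By (2.1) and (4.2) we have $w\equiv g_Q^*\mu$, that is,
\[
w=g_Q^*\mu+2\xi\quad\text{for some }\xi\in H^n(Q_\Gamma).
\]
The restriction of $g_Q^*\mu$ to $Q$ is a multiple of $h^{c+1}$. Lemma 5 then gives $e(w)=2e(\xi)\in4\Z$, a contradiction. $\square$

\hd{4.3. A Schubert class of type $F_4$.} Let $\omega_1,\ldots,\omega_4$ be the fundamental weights of $F_4$, numbered so that the simple roots are
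\[
\begin{array}{ll}
\beta_1=2\omega_1-\omega_2, & \beta_2=-\omega_1+2\omega_2-2\omega_3,\\[2pt]
\beta_3=-\omega_2+2\omega_3-\omega_4, & \beta_4=-\omega_3+2\omega_4.
\end{array}
\]
Duan and Zhao [DZ, Theorem 1] proved that the ring $H^*(Y)$ is generated by Schubert classes $y_1,y_3,y_4,y_6$, where $y_j\in H^{2j}(Y)$, subject to the relations
\begin{equation}
2y_3=y_1^3,\quad 2y_6+y_3^2=3y_1^2y_4,\quad 3y_4^2=y_1^2y_6,\quad y_6^2=y_4^3. \tag{4.3}
\end{equation}
It follows that $H^6(Y)=\Z y_3$ and $H^8(Y)=\Z y_1y_3\oplus\Z y_4$. The classes proportional to $y_1^4$ are therefore the integral multiples of $y_1y_3$.

\hd{Lemma 7.} \textsl{The class $\Sq^2y_3$ is not the reduction of a multiple of $y_1y_3$.}

\pf Let $\psi:M\to Y$ be the Bott--Samelson map of the word $(4,3,2,1)$ [BS]. It factors through $F_4/T$, and $M$ is a tower of $\PP^1$--bundles
\[
M=M_1\to M_2\to M_3\to M_4\to\mathrm{pt},
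\]
where $M_j$ belongs to the word $(4,\ldots,j)$. Let $a_j\in H^2(M)$ be the pull--back of $\omega_j\in H^2(F_4/T)$. In particular $a_1=\psi^*y_1$. The class $a_j$ comes from $M_j$, and has degree $1$ on the fibres of that stage. On $M_j$ one has $\omega_i=0$ for $i<j$, and $\omega_j(\omega_j-\beta_j)=0$. Thus
\[
H^*(M)=\Z[a_1,a_2,a_3,a_4]/\langle a_1^2-a_1a_2,\ a_2^2-2a_2a_3,\ a_3^2-a_3a_4,\ a_4^2\rangle .
\]
This ring is torsion free, and $o=a_1a_2a_3a_4$ generates $H^8(M)$.

Put $b=a_1a_2a_3$. Since $a_1^3=a_1a_2^2=2b$, the first relation in (4.3) gives $\psi^*y_3=b$. We compute further
\[
a_3b=o,\qquad a_2b=2a_3b=2o,\qquad a_1b=a_2b=2o .
\]
So $\psi^*(y_1y_3)=a_1b\equiv0$. By the Cartan formula, on the other hand,
\[
\psi^*\Sq^2y_3\equiv(a_1+a_2+a_3)b=5o\not\equiv0 .\quad\square
\]

\section{Smooth subvarieties of Jacobians}

This section supplies the codimensions $c=2^k$ needed for Theorem 3. The varieties, the classes and the use of Sommese's theorem are those of [D, BD]. We use a congruence which involves only one unknown Chern class besides $c_1$, and this allows smaller dimensions.

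\hd{5.1. A congruence.} For a closed stably almost complex manifold $M$ of real dimension $2m>0$, let $\overline c_j$ be the Chern classes of its stable normal bundle. Put
\[
a(M)=\overline c_m[M],\qquad b(M)=\overline c_1\overline c_{m-1}[M].
\]

\hd{Lemma 8.} \textsl{If $m$ is even, then $a(M)-2b(M)$ is divisible by $4$.}

\pf By the theorem of Milnor and Novikov, the complex cobordism ring localized at $2$ is a polynomial ring, and for even $m$ the generator of complex dimension $m$ may be taken to be $\C\PP^m$ [St, Chapter VII]. It suffices therefore to treat $\C\PP^m$ and products of two manifolds of positive dimension.

The top normal Stiefel--Whitney class of a closed manifold of positive dimension vanishes, so $a$ is always even. The formulae
\[
a(M\times M')=a(M)a(M'),\qquad b(M\times M')=a(M)b(M')+b(M)a(M')
\]
then settle the case of products. For $\C\PP^m$ one has $a=\binom{2m}{m}$ and $2b=2(m+1)\binom{2m-1}{m-1}=(m+1)a$. Hence $2b-a=ma$, which is divisible by $4$. $\square$

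\hd{5.2. The minimal class.} Let $(A,\theta)$ be the Jacobian of a very general curve of genus $n$. We use the following facts (see also [BD, \S3]).

\begin{quote}
i) The integral classes $\theta^j/j!$ are algebraic and generate the groups of integral Hodge classes [BL, 11.2.1 and 17.5.1]. In particular $A$ is simple.

ii) If $Z$ is a smooth subvariety of codimension $c$ in a simple abelian variety $A$ of dimension $n$, then $H^j(A)\to H^j(Z)$ is bijective for $j\leq n-2c$ [So, Corollary 3.5 and (3.6.1)].
\end{quote}

\noindent\textbf{Lemma 9.} \textsl{If $c=2^k\geq2$ and $n=2c+2$, then $\theta^c/c!$ is not smoothable.}

\pf Let $i:Z\to A$ be a smooth connected subvariety of codimension $c$ with normal bundle $\nu$. By i) and ii) we have $[Z]=r\theta^c/c!$ with $r\in\Z$, and $c_1(\nu)=i^*\eta$ with $\eta\in H^2(A)$. We show that $r$ is even.

Choose $2c$ hyperbolic pairs from a symplectic basis of $H_1(A)$. They span a real subtorus $T$ of dimension $4c$ on which $\theta^{2c}/(2c)!$ has the value $\pm1$. After a general translation $T$ is transversal to $Z$. Then $M=T\cap Z$ is a closed manifold of real dimension $2c$. As $T$ is parallelizable, $\nu|_M$ is a stable normal bundle of $M$. By (2.2) and (2.1),
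\[
\pm a(M)=\int_T[Z]^2=\pm r^2\binom{2c}{c},\qquad b(M)\equiv\int_T\eta\cdot\Sq^{2c-2}[Z].
\]
All Steenrod squares of positive degree vanish on a torus, so $b(M)$ is even. By Lemma 8, $4$ divides $r^2\binom{2c}{c}$. Since $c$ is a power of $2$, the number $\binom{2c}{c}$ is twice an odd number. Hence $r$ is even. $\square$

\section{Proofs of Theorems 1--3}

Theorems 1 and 2 are both deduced from Lemma 4, with $B=B\Gamma\times\C\PP^\infty$ and $B=Y$ respectively.

\hd{Proof of Theorem 1.} We keep the notation of \S4.1--4.2, with $c\geq 3$ odd.

\textbf{Step 1. The variety.} We apply the construction of Godeaux and Serre [Se] to a cone over $Q$. Let $V_1$ be the sum of $c+1$ copies of the regular representation of $\Gamma$, so that $\dim V_1=4n$. Put $V=V_0\oplus V_1$. The equation $q=0$ defines a cone $\widehat Q\subset\PP(V)$ of dimension $5n$, which is smooth outside its vertex $\PP(V_1)$.

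Each eigenspace in $V$ of a nontrivial element of $\Gamma$ has dimension at most $(n+2)+2n$. Let $\Sigma\subset\widehat Q$ be the union of the vertex and of the points with nontrivial stabilizer. Then
\[
\dim\Sigma\leq\max(4n-1,\,3n+1)<4n .
\]
For a suitable $N$, the invariant forms of degree $N$ embed $\PP(V)/\Gamma$ in a projective space. Let $X$ be the section of $\widehat Q/\Gamma$ by $4n$ general hyperplanes. It misses $\Sigma/\Gamma$, and is smooth of dimension $n$ by Bertini's theorem. Its preimage $\widetilde X\subset\PP(V)$ is a smooth complete intersection, defined by $q$ and $4n$ forms of degree $N$. The group $\Gamma$ acts freely on $\widetilde X$, and $X=\widetilde X/\Gamma$.

Since $\widetilde X$ misses the vertex, the projection $V\to V_0$ induces a finite equivariant morphism $\rho:\widetilde X\to Q$ with $\rho^*\mathcal O(1)=\mathcal O(1)$. Consider the composition
\[
g:\ X\simeq\widetilde X_\Gamma\xrightarrow{\ \rho\ }Q_\Gamma\xrightarrow{\ g_Q\ }B .
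\]
On the fibres over $B\Gamma$ it is the map $\widetilde X\to\C\PP^\infty$ classifying $\mathcal O(1)$, which is $n$--connected by \S2.1. So $g$ is $n$--connected, and Lemma 1 gives $b_{2c}(X)=1$. The line bundle $\mathcal O(1)$ descends to an ample line bundle on $X$ with class $g^*h$. Thus the hypotheses of \S3 are satisfied.

\textbf{Step 2. The class.} The class $f_{\Gamma*}(1)$ vanishes on the complement of $f(R)_\Gamma$. By (4.2), $g^*\zeta$ vanishes on the complement of the closed algebraic subset $\rho^{-1}(f(R))/\Gamma$ of $X$. This subset has codimension $c$, because $\rho$ is finite. Hence $g^*\zeta$ is an integral combination of the classes of its components, and
\[
z=g^*(\zeta-2h^c)\in H^{2c}(X)
\]
is algebraic. By (4.1), $\zeta-2h^c$ lies in $\bigoplus_{j>0}H^{2j}(B\Gamma)h^{c-j}$. This group is killed by $2$, so $2z=0$.

\textbf{Step 3. The obstruction.} We have $\Sq^2(\zeta-2h^c)=\Sq^2\zeta$, which has no integral lift by Lemma 6. By Lemma 4, $z$ is not smoothable. In particular $z\neq0$, so its order is $2$. $\square$

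\hd{Proof of Theorem 2.} By adjunction $c_1(X)=y_1|_X$, so $X$ is Fano. The inclusion $X\to Y$ is $8$--connected. By Lemma 1 and (4.3), $H^6(X)\cong\Z$ is generated by $y_3|_X$. The hypotheses of \S3 hold with $c=3$, $B=Y$ and $h=y_1$.

The class $2y_3|_X=y_1^3|_X$ is that of a smooth linear section. Suppose that $k\,y_3|_X$ is smoothable for some odd $k$. By Lemma 4, $\Sq^2y_3$ is then the reduction of a class proportional to $y_1^4$, that is, of a multiple of $y_1y_3$. This contradicts Lemma 7. $\square$

\hd{Proof of Theorem 3.} By Lemma 2 we may assume that $d=c+2$. If $c$ is odd, apply Theorem 1. If $c$ is a power of $2$, apply Lemma 9. Otherwise $c$ is even and $\alpha(c+1)=\alpha(c)+1\geq3$. In that case Benoist constructed non--smoothable classes for all $d\geq c$ ([B$_1$, Theorem 0.3]; see [BD, \S1] for the statement in cohomology).

A cycle whose cohomology class is not smoothable cannot be rationally equivalent to a combination of smooth subvarieties. This gives the assertion on $CH_d(X)$. $\square$

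\section{Remarks}

\noindent\textbf{7.1. Chern number methods.} The examples of [B$_1$] combine the double point formula with a theorem of Rees and Thomas: the number $a(M)$ of \S5.1 is divisible by $4$ for all $M$ of complex dimension $m$ exactly when $\alpha(m+1)\geq3$ (see [BD, \S2]). For the pairs
\[
(c,d)=(3,5),\ (7,9),\ (15,17),\ \ldots,\ (2^k-1,2^k+1),\ \ldots
\]
this divisibility fails in every dimension $m$ from $c$ to $d$. Theorem 1 includes all these pairs, since Lemma 4 uses no such congruence.

The examples of [D, BD] rely on Sommese's theorem, which is a statement about homogeneous varieties. Lemma 3 needs no positivity of the tangent or normal bundle. It concerns rational cohomology only, and the passage to integer coefficients is made by Lemma 1.

\hd{7.2. Relevant works.} Steenrod operations were first applied to the Problem in [HRT], following Thom. Hartshorne [Ha] derived Barth's theorem from (2.2) and the hard Lefschetz theorem. Arrondo and Caravantes [AC] combined self--intersection formulae with the Hodge index theorem to study Picard groups of subvarieties of Grassmannians of lines, quadrics and products of projective spaces. Lemma 3 follows their line of argument.

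Atiyah and Hirzebruch [AH$_2$] used Godeaux--Serre varieties, and classes whose $\Sq^2$ has no integral lift, to construct classes which are not algebraic. Their argument applies to our class $\zeta$ when the variety has dimension at least $2c+3$. In dimension $2c+2$ the class can become algebraic, as in \S6, but for odd $c$ it cannot become smoothable. For $c=2$ the quadric of \S4.1 is an equivariant form of the quadric of a $3$--fold Pfister form, whose torsion cycles of codimension $2$ were studied by Karpenko [Ka].

\hd{7.3. The remaining cases.} Theorem 3 and the table in \S1 decide every pair $(c,d)$ except those with
\[
c\geq3,\qquad \alpha(c+1)\leq2,\qquad d\in\{c,\,c+1\}.
\]
Our method does not reach these. For $d\leq c+1$ the class $i_*c_1(\nu)$ lies above the middle degree of $X$, and there is no analogue of Lemma 3, as $\PP^1\times\PP^c\subset\PP^{2c+1}$ shows. The case $d=c$ is discussed in [B$_2$].

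\begin{center}
\textbf{References}
\end{center}

\begin{enumerate}
\item[{[AC]}] E. Arrondo and J. Caravantes, On the Picard group of low--codimension subvarieties, Indiana Univ. Math. J. 58 (2009), 1023--1050.

\item[{[AH$_1$]}] M. F. Atiyah and F. Hirzebruch, Cohomologie--Operationen und charakteristische Klassen, Math. Z. 77 (1961), 149--187.

\item[{[AH$_2$]}] M. F. Atiyah and F. Hirzebruch, Analytic cycles on complex manifolds, Topology 1 (1962), 25--45.

\item[{[B$_1$]}] O. Benoist, On the subvarieties with nonsingular real loci of a real algebraic variety, Geom. Topol. 28 (2024); arXiv:2005.06424.

\item[{[B$_2$]}] O. Benoist, Smoothing low--dimensional algebraic cycles [after Koll\'ar and Voisin], S\'eminaire Bourbaki, Exp. 1228 (2024); arXiv:2407.04000.

\item[{[BD]}] O. Benoist and O. Debarre, Smooth subvarieties of Jacobians, \'Epijournal G\'eom. Alg\'ebrique (2023), Art. 2; arXiv:2205.12761.

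\item[{[BH]}] A. Borel and A. Haefliger, La classe d'homologie fondamentale d'un espace analytique, Bull. Soc. Math. France 89 (1961), 461--513.

\item[{[BL]}] C. Birkenhake and H. Lange, Complex abelian varieties, 2nd ed., Springer, 2004.

\item[{[BS]}] R. Bott and H. Samelson, Applications of the theory of Morse to symmetric spaces, Amer. J. Math. 80 (1958), 964--1029.

\item[{[D]}] O. Debarre, Sous--vari\'et\'es de codimension 2 d'une vari\'et\'e ab\'elienne, C. R. Acad. Sci. Paris S\'er. I Math. 321 (1995).

\item[{[DZ]}] H. Duan and X. Zhao, The Chow rings of generalized Grassmannians, Found. Comput. Math. 10 (2010), 245--274.

\item[{[Ha]}] R. Hartshorne, Varieties of small codimension in projective space, Bull. Amer. Math. Soc. 80 (1974), 1017--1032.

\item[{[Hi]}] H. Hironaka, Smoothing of algebraic cycles of small dimensions, Amer. J. Math. 90 (1968), 1--54.

\item[{[HRT]}] R. Hartshorne, E. Rees and E. Thomas, Nonsmoothing of algebraic cycles on Grassmann varieties, Bull. Amer. Math. Soc. 80 (1974), 847--851.

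\item[{[Ka]}] N. A. Karpenko, Algebro--geometric invariants of quadratic forms, Leningrad Math. J. 2 (1991), 119--138.

\item[{[Kl]}] S. L. Kleiman, Geometry on Grassmannians and applications to splitting bundles and smoothing cycles, Publ. Math. IH\'ES 36 (1969), 281--297.

\item[{[KV]}] J. Koll\'ar and C. Voisin, Flat pushforwards of Chern classes and the smoothability of cycles below the middle dimension, Ann. of Math. 200 (2024); arXiv:2311.04714.

\item[{[Se]}] J.--P. Serre, Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$, Symposium internacional de topolog\'{\i}a algebraica, Mexico, 1958, 24--53.

\item[{[So]}] A. J. Sommese, Complex subspaces of homogeneous complex manifolds II. Homotopy results, Nagoya Math. J. 86 (1982), 101--129.

\item[{[St]}] R. E. Stong, Notes on cobordism theory, Princeton Univ. Press, 1968.

\item[{[V]}] C. Voisin, Hodge theory and complex algebraic geometry I, Cambridge Univ. Press, 2002.
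\end{enumerate}

\end{document}
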